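# Every closed orientable 3-manifold has fibered double branched covers of small entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell_g(M)$ be the least entropy of a genus $g$ pseudo-Anosov map whose mapping torus is a double branched cover of $M$. Hirose and Kin proved that $\ell_g(M)\asymp 1/g$ for infinitely many non-hyperbolic $3$-manifolds, and for certain hyperbolic ones of arbitrarily large volume. We give a short proof, without braids, that works for every closed orientable $3$-manifold. This also proves their conjecture and answers their question.

## 1. Introduction

Throughout, $M$ is a closed connected orientable $3$-manifold, and $g(M)$ is its Heegaard genus. The mapping torus of an orientation-preserving diffeomorphism $\phi$ of a closed oriented surface $\Sigma$ is
$$T_\phi=\Sigma\times\mathbb R\,/\,(x,t)\sim(\phi x,t+1).$$
Following [HK3], let $\mathcal D_g(M)$ be the set of genus $g$ mapping classes $\phi$ such that $T_\phi$ is a $2$-fold cover of $M$ branched over a link. Let $\ell_g(M)$ be the least entropy $\log\lambda(\phi)$ of a pseudo-Anosov $\phi\in\mathcal D_g(M)$.

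### Previous results

Sakuma [Sa] proved that $\mathcal D_g(M)$ is nonempty for $g\ge g(M)$. Brooks [Br] proved that it contains a pseudo-Anosov class for $g\ge\max(2,g(M))$; see also Montesinos [Mo]. Hirose and Kin proved $\ell_g(M)\asymp1/g$ for:

- $M=S^3$ [HK1];
- infinitely many non-hyperbolic $M$, including $L(2m,1)$ and $\#_n(S^2\times S^1)$ [HK3, Theorem 1.1];
- certain hyperbolic $M$ of arbitrarily large volume [HK3, Theorem 1.2].

They conjectured the same for every double branched cover of $S^3$ [HK3, Conjecture 1.3]. They also asked whether $\ell_g(M)$ is bounded away from zero for some $M$ [HK3, Question 1.4]. I know of no other proof of their theorems, and of no stronger result.

### What is new

**Theorem.** *For every closed connected orientable $3$-manifold $M$ there is a constant $C$ such that*
$$\frac{\log 2}{12g-12}\le \ell_g(M)\le \frac Cg\qquad\text{for all } g\ge\max(2,g(M)).$$

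Applied to lens spaces, this gives Theorem 1.1 of [HK3]. Applied to the cyclic covers of one closed hyperbolic surface bundle, it gives Theorem 1.2. It also proves Conjecture 1.3 and answers Question 1.4 in the negative.

The lower bound is Penner's bound [Pe], valid for every pseudo-Anosov map of a closed genus $g$ surface. So only the upper bound is at issue.

Hirose and Kin construct a new braid for each large genus. They must then identify the base of the associated branched cover, and show that the dilatation survives deleting a strand and lifting to a closed surface. This rests on their theory of increasing and skew-palindromic braids [HK1, HK2, HK3].

We avoid these steps by observing that membership in $\mathcal D_g(M)$ depends only on the manifold $T_\phi$. We therefore fix finitely many closed hyperbolic double branched covers of $M$ and vary only their fibrations. One Euler characteristic computation shows that every large genus occurs.

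Section 2 lists the standard tools. Section 3 reproves the theorems of Sakuma and Brooks in the form we need. Theorem 1.1 of [HK3] then takes one paragraph (Section 4), and the general theorem takes two more lemmas (Section 5). No result of [HK1, HK2, HK3] is used.

## 2. Standard tools

Let $\Sigma$ be a closed oriented surface of genus $h\ge2$. A *curve* is an essential simple closed curve. For a multicurve $A$, let $\tau_A$ be the product of the Dehn twists about its components.

In $T_\phi$, let $F\in H_2(T_\phi;\mathbb Z)$ be the class of the fiber, and let $e$ be the Euler class of the plane field tangent to the fibers. Thus $e(F)=2-2h$. As in [HK3], the entropy estimate comes from the following result.

**Fibered cone theorem** (Thurston [Th], Fried [Fr]). *Let $\phi$ be pseudo-Anosov. There are an open cone $\mathcal C\subset H_2(T_\phi;\mathbb R)$ containing $F$ and a continuous function $\operatorname{ent}\colon\mathcal C\to\mathbb R$, homogeneous of degree $-1$, with the following property. Each primitive integral class $a\in\mathcal C$ is represented by the connected fiber of a fibration $T_\phi\to S^1$. This fiber has Euler characteristic $e(a)$, and its monodromy is pseudo-Anosov with entropy $\operatorname{ent}(a)$.*

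The idea of obtaining entropy $O(1/g)$ from this theorem is due to McMullen [Mc]. We use it in the following form.

**Lemma 1.** *Let $\phi\in\mathcal D_h(M)$ be pseudo-Anosov, and let $c\in H_2(T_\phi;\mathbb Z)$ be such that $nF+c$ is primitive for every integer $n$. Then $\ell_g(M)=O(1/g)$ as $g\to\infty$ along the progression*
$$g=n(h-1)+1-\tfrac12e(c).$$

*Proof.* For large $n$, the class $nF+c=n(F+c/n)$ lies in $\mathcal C$. Its fiber has Euler characteristic $n(2-2h)+e(c)$, and hence has the stated genus $g$. Its monodromy has mapping torus homeomorphic to $T_\phi$, so it lies in $\mathcal D_g(M)$. Its entropy is $\frac1n\operatorname{ent}(F+c/n)$, and $\operatorname{ent}(F+c/n)\to\operatorname{ent}(F)$. ∎

To reprove Brooks's theorem we use three standard facts. Write $\mathcal{PML}$ for the compact space of projective measured laminations on $\Sigma$. Write $i$ for the intersection number, which is continuous on measured laminations.

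**(F1)** A mapping class $\phi$ that is neither pseudo-Anosov nor of finite order preserves a nonempty multicurve, its canonical reduction system. Up to isotopy, this multicurve is preserved by every homeomorphism that conjugates $\phi$ to $\phi^{\pm1}$. See [FM, §13.2–13.3].

**(F2)** A pseudo-Anosov class $f$ has two fixed points $\mu_\pm\in\mathcal{PML}$. As $p\to\infty$, we have $f^{\pm p}\to\mu_\pm$ uniformly on compact subsets of $\mathcal{PML}\setminus\{\mu_\mp\}$. In any hyperbolic metric, each leaf of $\mu_\pm$ is non-closed and crosses each simple closed geodesic infinitely often. See [Iv, Chapter 3] and [CB].

**(F3)** If two multicurves $A,B$ together fill $\Sigma$, then $\tau_A\tau_B^{-1}$ is pseudo-Anosov (Thurston's construction [FM, §14.1]). If $\psi$ is pseudo-Anosov and $\gamma$ is a curve, then $\gamma$ and $\psi^p\gamma$ fill for large $p$ [MM, Proposition 4.6].

## 3. Hyperbolic branched covers from two reflections

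A *reflection* of $\Sigma$ is a smooth orientation-reversing involution $r$ with nonempty fixed set. Its fixed set $\operatorname{Fix}(r)$ is a union of circles. Near each circle there are coordinates in which $r(\theta,y)=(\theta,-y)$. Put
$$V_r=\Sigma\times[0,1]\,/\,(x,0)\sim(rx,0),$$
and identify $\partial V_r=\Sigma\times\{1\}$ with $\Sigma$.

Let $V$ be a handlebody with boundary $\Sigma$. A *meridian* of $V$ is a curve that bounds a disk in $V$. A reflection $r$ is a *mirror* of $V$ if the identity of $\Sigma$ extends to a homeomorphism $V_r\to V$.

If $r$ is a mirror of $V$ and $f$ is a diffeomorphism of $\Sigma$ that extends over $V$, then $frf^{-1}$ is also a mirror of $V$. Indeed, $f\times\mathrm{id}$ induces a homeomorphism $V_r\to V_{frf^{-1}}$.

**Lemma 2.** *If a curve $\alpha$ crosses a meridian of $V$ exactly once, then some mirror of $V$ fixes $\alpha$ pointwise.*

*Proof.* A regular neighborhood of the union of $\alpha$ and the meridian disk is a solid torus with longitude $\alpha$. The handlebody $V$ is the boundary connected sum of this solid torus and a handlebody of genus $h-1$. So all such pairs $(V,\alpha)$ of genus $h$ are diffeomorphic, and one example suffices.

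Let $P$ be a sphere with $h+1$ holes, and let $r$ exchange the two halves of the double of $P$. Then $V_r$ consists of two copies of $P\times[0,1]$ glued along $(P\times\{0\})\cup(\partial P\times[0,1])$. This gluing surface is $P\times\{0\}$ with a collar added, so $V_r\cong P\times[-1,1]$ is a handlebody of genus $h$.

Let $\alpha$ be a component of $\partial P$; it is fixed pointwise by $r$. Let $m$ be the double of an arc joining $\alpha$ to another component. Then $m$ crosses $\alpha$ once and bounds a disk in $V_r$, namely the image of $m\times[0,1]$. ∎

The next lemma is Sakuma's construction [Sa]; see also [KS, §9].

**Lemma 3.** *Let $M=V\cup_\Sigma W$ be a Heegaard splitting of genus $h$. If $r$ is a mirror of $V$ and $s$ is a mirror of $W$, then $sr\in\mathcal D_h(M)$.*

*Proof.* Define involutions of $\Sigma\times\mathbb R$ by
$$\rho(x,t)=(rx,-t),\qquad \sigma(x,t)=(sx,1-t).$$
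Since $\sigma\rho(x,t)=(srx,t+1)$, we have $T_{sr}=(\Sigma\times\mathbb R)/\langle\sigma\rho\rangle$, and $\rho$ and $\sigma$ induce the same involution of $T_{sr}$. Its fixed set is the link
$$(\operatorname{Fix}(r)\times\{0\})\cup(\operatorname{Fix}(s)\times\{\tfrac12\}),$$
about which it is a half-turn. The quotient is $\Sigma\times[0,\frac12]$ with its two ends folded by $r$ and $s$. Cutting at $t=\frac14$ identifies this quotient with $V_r\cup_\Sigma V_s\cong M$. ∎

The next two lemmas make the product of two mirrors pseudo-Anosov.

**Lemma 4.** *There are separating meridians $\gamma,\delta$ of $V$ such that $\tau_\gamma\tau_\delta^{-1}$ is pseudo-Anosov.*

*Proof.* We first recall why some pseudo-Anosov map extends over $V$. View $V$ as a thickened trivalent graph in which no edge is a loop. The meridians dual to the edges form a pants decomposition $A$.

Deleting one of these curves creates a four-holed sphere. It lies on the boundary of one of the balls into which the remaining disks cut $V$, so all its curves are meridians. Infinitely many of them partition the four holes as the deleted curve did. Replace the deleted curve by one of these that is not in $A$. Doing this for each edge in turn gives a pants decomposition $B$ by meridians that shares no curve with $A$.

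A curve disjoint from a pants decomposition is isotopic to one of its components, so $A$ and $B$ fill. By (F3), $\psi=\tau_A\tau_B^{-1}$ is pseudo-Anosov. It extends over $V$, because twists about meridians do.

Now take any separating meridian $\gamma$, put $\delta=\psi^p\gamma$ with $p$ large, and apply (F3). ∎

**Lemma 5.** *Let $r,s$ be reflections of $\Sigma$, and let $f$ be pseudo-Anosov. Then $\phi=sf^prf^{-p}$ is pseudo-Anosov for all large $p$.*

*Proof.* Let $\mu$ be either of the laminations $\mu_\pm$ of $f$. We claim that $i(\mu,s\mu)>0$. Choose an $s$-invariant hyperbolic metric, so that $\operatorname{Fix}(s)$ is geodesic. By (F2), a leaf $L$ of $\mu$ crosses $\operatorname{Fix}(s)$ infinitely often. If $i(\mu,s\mu)=0$, then $L$ never crosses $sL$ transversely, so it always meets $\operatorname{Fix}(s)$ at right angles. A segment of $L$ between consecutive crossings then forms a closed geodesic with its image under $s$. Thus $L$ is closed, contrary to (F2).

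The claim holds equally for $r$. In particular, $s\mu_+\ne\mu_+$ and $r\mu_-\ne\mu_-$. Moreover, the closed $s$-invariant set
$$K=\{\nu\in\mathcal{PML}: i(\nu,s\nu)=0\}$$
does not contain $\mu_+$. So there is an open neighborhood $U$ of $\mu_+$ such that $U$, $sU$ and $K$ are pairwise disjoint. Put $X=\mathcal{PML}\setminus U$.

By (F2), for large $p$ the set $rf^{-p}X$ lies in a fixed compact neighborhood of $r\mu_-$ that misses $\mu_-$. By (F2) again, $f^prf^{-p}X\subset U$ for large $p$. Hence
$$\phi(X)\subset sU\subset X.$$
Every positive power of $\phi$ therefore sends $K$ into $sU$. So $\phi$ has no periodic point in $K$.

If $\phi$ had finite order, a component of $\operatorname{Fix}(s)$ would be such a periodic point. If $\phi$ had infinite order and were not pseudo-Anosov, then $s$ would preserve its canonical reduction system by (F1), because $s\phi s=\phi^{-1}$. Any component of that system would again be a periodic point in $K$. So $\phi$ is pseudo-Anosov. ∎

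Take $f$ from Lemma 4. It extends over $V$, so $f^prf^{-p}$ is a mirror of $V$ whenever $r$ is. Thus every Heegaard splitting of genus at least $2$ has a pair of mirrors with pseudo-Anosov product. With Lemma 3, this recovers Brooks's theorem.

## 4. Infinitely many non-hyperbolic examples

This section is not needed for the general theorem, but it already proves Theorem 1.1 of [HK3].

The manifolds $M=L(q,1)\,\#\,(S^2\times S^1)$, for $q\ge2$, are distinct and non-hyperbolic, and they have Heegaard splittings of genus $2$. Section 3 gives a pseudo-Anosov $\phi=sr\in\mathcal D_2(M)$. In $H^1(T_\phi;\mathbb Q)$, the covering involution negates $[dt]$ and fixes the classes pulled back from $H^1(M;\mathbb Q)=\mathbb Q$. The pullback is injective because the covering map has nonzero degree, so $b_1(T_\phi)\ge2$. Extend the primitive class $F$ to a basis $F,c,\dots$ of $H_2(T_\phi;\mathbb Z)$. Since $h-1=1$, the progression in Lemma 1 contains every large integer. With Penner's bound, $\ell_g(M)\asymp1/g$. ∎

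## 5. All 3-manifolds

For general $h$, Lemma 1 covers one residue class of $g$ modulo $h-1$. To reach the others we prescribe $e(c)$.

Call $\phi$ *$k$-good* if $T_\phi$ contains a closed oriented embedded surface $S$ such that

1. $e([S])=-4k$, and
2. $S$ has algebraic intersection number $\pm1$ with some loop lying in a fiber.

By (2), every class $nF+[S]$ has intersection number $\pm1$ with that loop, and so is primitive.

Fix a stabilized Heegaard splitting $M=V\cup_\Sigma W$ of **even** genus $h\ge2$. Because it is stabilized, there are meridians $m$ of $V$ and $m'$ of $W$ that cross exactly once.

We will find $S$ transverse to the suspension flow. Agol, Leininger and Margalit [ALM] also use a transverse surface to control the genera of fibers.

**Lemma 6.** *For each $k$ with $0\le k\le h-1$, there are mirrors $r$ of $V$ and $s$ of $W$ such that $sr$ is $k$-good.*

*Proof.* On a torus, draw a horizontal circle, a vertical circle, and two disjoint circles $\alpha,\beta$ of slope $1$. The last two cut the torus into two annuli. Away from the four circles, add $k$ handles to the first annulus and $h-1-k$ handles to the second.

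Any two ordered pairs of once-crossing curves on a genus $h$ surface are related by a diffeomorphism [FM, §1.3]. So we may identify the new surface with $\Sigma$ in such a way that the horizontal and vertical circles become $m$ and $m'$. We obtain a subsurface $R\subset\Sigma$ with
$$\partial R=\alpha\cup\beta,\qquad\chi(R)=-2k,$$
where $\alpha$ crosses $m$ once and $\beta$ crosses $m'$ once. By Lemma 2, choose a mirror $r$ of $V$ fixing $\alpha$ pointwise and a mirror $s$ of $W$ fixing $\beta$ pointwise.

Near each of $\alpha$ and $\beta$, take coordinates $(\theta,y)$ in which $R=\{y\ge0\}$ and the corresponding mirror is $(\theta,y)\mapsto(\theta,-y)$. Choose a smooth function $u\colon R\to[0,\frac12]$ with

- $u=y$ near $\alpha$,
- $u=\frac12-y$ near $\beta$,
- $0<u<\frac12$ in the interior of $R$.

Let $\Gamma\subset\Sigma\times[0,\frac12]$ be its graph. With $\rho,\sigma$ as in Lemma 3, let $S$ be the image of $\Gamma\cup\rho\Gamma$ in $T_{sr}$. This is also the image of $\Gamma\cup\sigma\Gamma$.

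The two copies of $\Gamma$ in $T_{sr}$ meet exactly along $\alpha\times\{0\}$ and $\beta\times\{\frac12\}$. Near these circles, $S$ is given by $t=y$ and by $t=\frac12-y$ respectively, with $y$ of either sign. So $S$ is a smooth closed embedded surface, diffeomorphic to the double of $R$, and it is everywhere transverse to $\partial/\partial t$.

Projection along $\partial/\partial t$ identifies the tangent bundle of $S$ with the restriction to $S$ of the plane field tangent to the fibers. Orient $S$ by this identification. Then
$$e([S])=\chi(S)=2\chi(R)=-4k.$$
Finally, $S$ meets the fiber $\Sigma\times\{0\}$ transversely in $\alpha\times\{0\}$, so it crosses the loop $m\times\{0\}$ exactly once. ∎

The last lemma is a version of the classical fact that separating twists have trivial Chillingworth class (see [Jo]).

**Lemma 7.** *If $\phi$ is $k$-good and $\gamma$ is a separating curve, then $\phi\tau_\gamma^{\pm1}$ is $k$-good.*

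*Proof.* Let $Z$ be a closed annulus about $\gamma$ supporting the twist. View each of the two mapping tori as $\Sigma\times[0,1]$ with its ends glued. The gluings agree off $Z\times\{0\}$. So the complements of $Z\times\{0\}$ in the two mapping tori are the same manifold, with the same plane field.

Take $S\subset T_\phi$ and a loop as in the definition of $k$-good, and slide the loop to the level $t=\frac12$. The circle $\gamma\times\{0\}$ is null-homologous, so its algebraic intersection number with $S$ is zero. Remove the intersection points in pairs, by tubing $S$ along arcs of this circle between adjacent points of opposite sign. Then isotope $S$ off $Z\times\{0\}$.

These operations do not change $[S]$, so (1) and (2) still hold. Now $S$ and the loop lie in the common part of the two mapping tori. Hence they satisfy (1) and (2) in both. ∎

**Proof of the Theorem.** Fix $k\in\{0,\dots,h-2\}$. Take $r,s$ from Lemma 6 and $f=\tau_\gamma\tau_\delta^{-1}$ from Lemma 4. By Lemma 5, we can choose $p$ so that
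$$\phi_k=s\,(f^prf^{-p})=(sr)\,(rfr)^p\,f^{-p}$$
is pseudo-Anosov.

Since $f$ extends over $V$, the reflection $f^prf^{-p}$ is a mirror of $V$. So the first expression and Lemma 3 give $\phi_k\in\mathcal D_h(M)$.

Both $f$ and $rfr=\tau_{r\gamma}^{-1}\tau_{r\delta}$ are products of separating twists and their inverses. So the second expression and Lemma 7 show that $\phi_k$ is $k$-good. Let $S\subset T_{\phi_k}$ be a surface as in that definition.

Lemma 1, with $c=[S]$, now gives $\ell_g(M)=O(1/g)$ along the progression
$$g=n(h-1)+2k+1.$$
Since $h-1$ is odd, the numbers $2k+1$ with $0\le k\le h-2$ represent every residue modulo $h-1$. These finitely many progressions therefore contain all large integers, so $\ell_g(M)\le C/g$ for some $C$ and all large $g$.

For the finitely many remaining $g\ge\max(2,g(M))$, the number $\ell_g(M)$ is finite by Section 3, and we enlarge $C$. The lower bound is Penner's. ∎

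**Remark.** The constant $C$ must depend on $M$. Kojima and McShane [KM] proved that $\operatorname{vol}(T_\phi)\le3\pi(2g-2)\log\lambda(\phi)$ for every pseudo-Anosov $\phi$ of genus $g$. If $M$ is hyperbolic and $\phi\in\mathcal D_g(M)$, then Gromov's degree inequality gives $\operatorname{vol}(T_\phi)\ge2\operatorname{vol}(M)$. Hence
$$\ell_g(M)\ge\frac{\operatorname{vol}(M)}{3\pi(g-1)}.$$
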